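\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Oddomorphisms, Parity Models, and Split-Off Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kristj\'ansson's theorem that a graph with an oddomorphism to $G$ contains $G$ as a split-off minor. The original proof reduces to lifts of $G$ and then routes an immersion of $G$ through a minor of the lift. We discard the homomorphism and keep only its parity conditions. A smallest structure satisfying these conditions is $G$ itself, so nothing has to be routed. We also give a short counting proof of the companion result that $G$ need not be an ordinary minor.
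\end{abstract}

\section{Introduction}

The construction of Cai, F\"urer, and Immerman~\cite{CFI} turns a connected graph $G$ into two non-isomorphic graphs that are hard to tell apart. By a theorem of Lov\'asz~\cite{Lovasz}, some graph $F$ has different numbers of homomorphisms to the two. Roberson~\cite[Theorem~3.13]{Roberson} determined these graphs $F$: they are the ones with a \emph{weak oddomorphism} to $G$ (see Definition~\ref{def:oddo}).

This makes oddomorphisms a tool for comparing the distinguishing power of graph classes. A class $\mathcal F$ is \emph{homomorphism distinguishing closed}, or \emph{h.d.\ closed}, if for each $F\notin\mathcal F$ there are two graphs whose homomorphism counts agree on every member of $\mathcal F$ and differ on $F$.

\begin{theorem}[Theorem 6.2 in~\cite{Roberson}]\label{thm:roberson}
If a graph class is closed under weak oddomorphisms, disjoint unions, and restriction to connected components, then it is h.d.\ closed.
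\end{theorem}

The Strong Roberson Conjecture predicted that closure under minors and disjoint unions is also sufficient. With this in view, Roberson asked whether a weak oddomorphism from $F$ to a connected graph $G$ forces $G$ to be a minor of $F$. Kristj\'ansson~\cite{K} showed that it does not, and later refuted the conjecture and its analogue for immersions~\cite{K2}. In the positive direction, he proved that $G$ can always be obtained when contraction and splitting off are both allowed.

\begin{theorem}[Theorem 6 in~\cite{K}]\label{thm:main}
Let $F$ and $G$ be graphs. If there is an oddomorphism $F\to G$, then $F$ contains $G$ as a split-off minor.
\end{theorem}

The proof in~\cite[Section~4]{K}, which is the only one we know of, has two stages. The first shrinks $F$ while maintaining an oddomorphism, and it stops when it reaches a \emph{lift} of $G$, in which the preimage of every edge is a perfect matching. The second treats lifts. It fixes a copy of a spanning forest of $G$, finds a detour for each remaining edge in the preimage of its fundamental cycle, contracts the components outside the forest, and checks that the detours have become the edge-disjoint paths of an immersion.

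Our main contribution is a proof of Theorem~\ref{thm:main} by a single minimality argument. We retain only the odd vertices of each fibre and the edges above each edge of $G$, and call the resulting structure a \emph{parity model}. Its edges may join any two vertices, and a vertex need not lie above any vertex of $G$. Splitting off two edges above the same edge of $G$ then preserves the model trivially. More importantly, whole copies of a spanning tree can be contracted away, so the reduction continues past lifts and ends at $G$. The fundamental cycles, the detours, and the path characterisation of immersions all disappear, as does the need to update a homomorphism. The resulting statement, Theorem~\ref{thm:model}, is more general than Theorem~\ref{thm:main}, and its proof uses no outside result.

Several ingredients have precedents. Reducing to matchings and lifting a spanning tree both occur in~\cite{K}. Jim\'enez, Moore, Quiroz, and Yoo~\cite[Section~3]{JMQY} pair up the odd vertices by splitting off, as in our Step~1, and point out that this destroys the oddomorphism. Lemma~\ref{lem:contract} is the standard behaviour of $T$-joins under contraction (for $T$-joins, see~\cite[Chapter~29]{Schrijver}), and connected sets with an even number of odd vertices are also contracted in the recent proof of the Weak Roberson Conjecture~\cite[Section~4]{Weak}. What we add is an invariant that survives all of these operations, and the step that discards two copies of the tree.

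For completeness, Section~\ref{sec:example} reproves the negative answer to Roberson's question without case analysis. That section is a streamlining of known constructions, which are credited there.

\section{Preliminaries}

\subsection{Operations on Multigraphs}

Graphs are finite and simple. Multigraphs are finite and may have loops and parallel edges. Parallel edges are regarded as distinct objects, and a loop contributes $2$ to the degree of its vertex. For a set $J$ of edges, $\deg_J(x)$ is the degree of $x$ with respect to $J$, and
\[
\partial J=\{x \mid \deg_J(x)\text{ is odd}\}.
\]

To \emph{contract} a non-loop edge is to delete it and identify its ends, keeping all other edges. To \emph{split off} two distinct edges $xy$ and $yz$ is to replace them by a new edge $xz$, which is a loop if $x=z$.

\begin{definition}[\cite{K}]
A \emph{split-off minor} of a multigraph $F$ is a multigraph that arises from $F$, up to isomorphism, by repeatedly passing to a subgraph, contracting an edge, or splitting off two edges.
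\end{definition}

A set $Z$ of vertices of a multigraph $H$ is \emph{connected} if $H[Z]$ is connected. In that case $H/Z$ denotes the result of contracting a spanning tree of $H[Z]$ and deleting the loops at the new vertex. It is a split-off minor of $H$ with edge set $E(H)\setminus E(H[Z])$.

\subsection{Oddomorphisms}

We use Roberson's notion~\cite{Roberson} in the formulation of~\cite{K}.

\begin{definition}\label{def:oddo}
A homomorphism $\varphi\colon F\to G$ is an \emph{oddomorphism} if the vertices of $F$ can be divided into \emph{odd} and \emph{even} ones so that
\begin{enumerate}
\item[(i)] every fibre $\varphi^{-1}(v)$ contains an odd number of odd vertices, and
\item[(ii)] for every $uv\in E(G)$, a vertex of $F[\varphi^{-1}(\{u,v\})]$ has odd degree in this subgraph if and only if it is odd.
\end{enumerate}
A \emph{weak oddomorphism} is a homomorphism $F\to G$ whose restriction to some subgraph of $F$ is an oddomorphism to $G$.
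\end{definition}

A class is \emph{closed under weak oddomorphisms} if it contains $G$ whenever one of its members has a weak oddomorphism to $G$.

\section{Oddomorphisms Yield Split-Off Minors}\label{sec:main}

\begin{definition}
A \emph{parity model} of a graph $G$ in a multigraph $H$ consists of sets $X_v\subseteq V(H)$ for $v\in V(G)$ and $J_e\subseteq E(H)$ for $e\in E(G)$ such that
\begin{enumerate}
\item[(P1)] the sets $X_v$ are pairwise disjoint, and so are the sets $J_e$;
\item[(P2)] $\partial J_{uv}=X_u\cup X_v$ for every $uv\in E(G)$;
\item[(P3)] $|X_v|$ is odd for every $v\in V(G)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:contract}
Suppose that the sets $X_v$ and $J_e$ satisfy \textup{(P1)} and \textup{(P2)} in $H$. Let $Z\subseteq V(H)$ be connected, with $|Z\cap(X_u\cup X_v)|$ even for every $uv\in E(G)$. Then the sets $X_v\setminus Z$ and $J_e\setminus E(H[Z])$ satisfy \textup{(P1)} and \textup{(P2)} in $H/Z$.
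\end{lemma}

\begin{proof}
Disjointness is inherited, and degrees outside $Z$ do not change. The new vertex lies in none of the sets $X_v\setminus Z$, and its degree in $J_e\setminus E(H[Z])$ is
\[
\sum_{x\in Z}\deg_{J_e}(x)-2\,|J_e\cap E(H[Z])|\equiv|Z\cap\partial J_e|\equiv0\pmod 2.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:model}
If a graph $G$ has a parity model in a multigraph $F$, then $G$ is a split-off minor of $F$.
\end{theorem}

\begin{proof}
Among all split-off minors $H$ of $F$ and all parity models of $G$ in $H$, choose one that minimises $\sum_v|X_v|+\sum_e|J_e|$.

\medskip\noindent
\emph{Step 1: each $J_{uv}$ is a perfect matching on $X_u\cup X_v$.}
A loop could be dropped from $J_{uv}$. Two edges of $J_{uv}$ with a common end could be split off and replaced in $J_{uv}$ by the new edge. Neither operation changes $\partial J_{uv}$ or any other set of the model, so either would give a smaller model. Hence $J_{uv}$ is a matching, and by (P2) it covers exactly $X_u\cup X_v$.

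\medskip\noindent
\emph{Step 2: each $J_{uv}$ matches $X_u$ with $X_v$.}
Otherwise one of its edges has both ends in, say, $X_u$. Lemma~\ref{lem:contract} applies to the set $Z$ of these two ends. It removes two vertices from $X_u$ and none from any other $X_w$, so (P3) still holds and the model is smaller.

\medskip\noindent
\emph{Step 3: each $X_w$ is a single vertex.}
Let $T$ be a spanning tree of the component of $G$ containing $w$. Start at a vertex of $X_w$ and follow the matchings $J_e$, $e\in E(T)$, outwards along $T$. By Step~2, this traces a copy of $T$ with one vertex in each $X_v$, $v\in V(T)$, and different starting vertices give disjoint copies. If $|X_w|>1$, let $Z$ and $Z'$ be the vertex sets of two copies. Each meets $X_u\cup X_v$ in two vertices if $uv$ is an edge of this component, and in none if $uv$ is an edge of another component. So we may apply Lemma~\ref{lem:contract} to $Z$ and then to $Z'$. This removes two vertices from each $X_v$ with $v\in V(T)$ and none from the others, so again (P3) holds and the model is smaller.

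\medskip
Thus $X_v=\{x_v\}$ for distinct vertices $x_v$, and by Step~1 each $J_{uv}$ consists of an edge $x_ux_v$. So $H$ has a subgraph isomorphic to $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given an oddomorphism $\varphi\colon F\to G$, let $X_v$ be the set of odd vertices in $\varphi^{-1}(v)$ and let $J_e$ be the set of edges mapped to $e$. Then (P1) is clear, while (P3) and (P2) are conditions (i) and (ii) of Definition~\ref{def:oddo}. Apply Theorem~\ref{thm:model}.
\end{proof}

Since subgraphs are split-off minors, Theorem~\ref{thm:main} extends to weak oddomorphisms. Together with Theorem~\ref{thm:roberson}, this gives the application drawn in~\cite{K}.

\begin{corollary}[\cite{K}]
A graph class closed under split-off minors is closed under weak oddomorphisms. If it is also closed under disjoint unions, then it is h.d.\ closed.
\end{corollary}

The lemma of~\cite{K} that every lift of $G$ contains $G$ as a split-off minor now becomes a consequence as well. If the fibres of the lift have odd size, then they and the matchings between them form a parity model. If they have even size, first apply Lemma~\ref{lem:contract} to one copy of a spanning tree of each component of $G$.

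\section{Oddomorphisms Need Not Yield Minors}\label{sec:example}

The doubling construction below is due to K\"undgen, Pelsmajer, and Ramamurthi~\cite{KPR}. They used it to obstruct rooted minors, including those of certain theta graphs, and fixed the roots by attaching cliques of different sizes. Kristj\'ansson~\cite[Section~3.1]{K} uses the same doubling and fixes the roots with leaves, as we do. Our count adapts one of Kriesell and Mohr~\cite[Section~3]{KM}, with a base graph chosen so that no cases arise. \v{C}ert\'ik~\cite{Certik} has a much smaller example, with $15$ vertices and target $K_8$, whose verification is longer.

\begin{theorem}[\cite{K}]
There are connected graphs $F$ and $G$ such that $F$ has an oddomorphism to $G$ and no $G$ minor.
\end{theorem}

\begin{proof}
Let $B$ be the cycle $1,2,\dots,9$ with the chord $\{1,5\}$. It has ten edges and no cycle of length $3$ or $4$. Let $A$ have the $18$ vertices $i$ and $i'$ for $1\le i\le 9$, and the edges of the path $i,j',i',j$ for each $ij\in E(B)$. Obtain $F$ from $A$, and $G$ from $B$, by attaching $18i$ leaves to each vertex $i$.

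Map $i$ and $i'$ to $i$, map each leaf to its counterpart, and let the primed vertices be even and all others odd. Each fibre has one odd vertex. Above an edge $ij$ of $B$ lies the path $i,j',i',j$, and above a pendant edge at $i$ lie that edge and the isolated vertex $i'$. So this map is an oddomorphism.

Suppose that $G$ is a minor of $F$. Then the vertices of $G$ have disjoint connected branch sets in $F$, with adjacent vertices having adjacent branch sets. The branch set $V_i$ of $i$ has at least $18i$ neighbours outside itself. A connected set avoiding $\{1,\dots,9\}$ is a single leaf or consists of primed vertices, so it has fewer than $18$ neighbours. Hence each of $V_1,\dots,V_9$ contains exactly one vertex of $\{1,\dots,9\}$, say $\sigma(i)\in V_i$. Then $V_i$ has at most $18\sigma(i)+17$ neighbours, so $\sigma(i)\ge i$. As $\sigma$ is a permutation, $i\in V_i$ for every $i$.

Let $p_i$ be the number of primed vertices in $V_i$, so that $\sum_i p_i\le 9$. For each $ij\in E(B)$, choose a path $P_{ij}$ from $i$ to $j$ within $V_i\cup V_j$. Its inner vertices are primed. There are at least two of them, since $ij\notin E(F)$ and $B$ has no triangle. Thus $p_i+p_j\ge2$. Summing around the $9$-cycle shows that equality holds on each of its edges. Since this cycle is odd, $p_i=1$ for every $i$.

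Let $f(i)'$ be the primed vertex in $V_i$. It is adjacent to $i$ because $V_i$ is connected, so $f(i)\ne i$. Each $P_{ij}$ now has the form $i,a',b',j$ with $\{a,b\}=\{f(i),f(j)\}$. The closed walk $i,a,b,j,i$ in $B$ is not a $4$-cycle, so $a=j$ or $b=i$, and therefore $f(i)=j$ or $f(j)=i$. Hence each of the ten edges of $B$ is one of the at most nine pairs $\{i,f(i)\}$, a contradiction.
\end{proof}

\section{Conclusion}

Theorem~\ref{thm:main} depends only on the parity conditions of an oddomorphism. The three steps in the proof of Theorem~\ref{thm:model} can also be run as a procedure, in which the sets $X_v$ only shrink and contracted vertices leave them for good. Each vertex of $G$ is therefore represented by an odd vertex of its own fibre that takes part in no contraction.

Like the proof in~\cite{K}, ours passes through multigraphs. It does not settle the question raised there of whether all intermediate graphs can be kept simple, that is, whether $G$ is always a lift-minor of $F$.

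\begin{thebibliography}{99}

\bibitem{CFI}
J.-Y. Cai, M. F\"urer, and N. Immerman.
An optimal lower bound on the number of variables for graph identification.
\emph{Combinatorica} 12 (1992), 389--410.

\bibitem{Certik}
M. \v{C}ert\'ik.
Minimum orders of clique oddomorphism counterexamples.
arXiv:2610.33283, 2026.

\bibitem{JMQY}
A. Jim\'enez, B. Moore, D. A. Quiroz, and Y. Yoo.
Homomorphism counting for immersion-closed classes is not isomorphism.
arXiv:2602.08738, 2026.

\bibitem{KM}
M. Kriesell and S. Mohr.
Kempe chains and rooted minors.
arXiv:1911.09998.

\bibitem{K}
A. \'A. Kristj\'ansson.
Oddomorphisms, split-off minors, and the Strong Roberson Conjecture.
arXiv preprint, July 2026.

\bibitem{K2}
A. \'A. Kristj\'ansson.
Preprint giving counterexamples to the Strong Roberson Conjecture, 2026; as cited in~\cite{Certik,K,Weak}.

\bibitem{Weak}
A. Kristj\'ansson, B. Moore, D. Neuen, D. E. Roberson, T. Seppelt, and B. Young.
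Oddomorphing a vortex: a proof of the Weak Roberson Conjecture.
arXiv:2612.30944, 2026.

\bibitem{KPR}
A. K\"undgen, M. J. Pelsmajer, and R. Ramamurthi.
Finding minors in graphs with a given path structure.
arXiv:1207.6141.

\bibitem{Lovasz}
L. Lov\'asz.
Operations with structures.
\emph{Acta Math. Acad. Sci. Hungar.} 18 (1967), 321--328.

\bibitem{Roberson}
D. E. Roberson.
Oddomorphisms and homomorphism indistinguishability over graphs of bounded degree.
arXiv:2206.10321, 2022.

\bibitem{Schrijver}
A. Schrijver.
\emph{Combinatorial Optimization: Polyhedra and Efficiency}.
Springer, 2003.

\end{thebibliography}

\end{document}
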